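# Reaction clocks and the separation of time-scales in stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Kurtz showed that the slow variables of a multiscale stochastic reaction network are approximated by a hybrid model whose intensities are averaged over the fast variables. An elementary proof of this theorem is given under the original hypotheses. The Poisson processes that drive the network are carried to the limit, and convergence is checked one sample path at a time. Besides the law of large numbers, the proof uses two probabilistic estimates, each a few lines long. It needs no tightness criterion on path space, no limit theorem for martingales, and no representation theorem for counting processes.

**MSC subject classifications:** 60J27, 60F17, 92C45

## 1 Introduction

When the species of a reaction network differ greatly in abundance, and its reactions in speed, a few slowly varying quantities often obey a much smaller model. Building on Ball, Kurtz, Popovic and Rempala (2006) and on the averaging methods of Khas'minskii (1966) and Kurtz (1992), Kang and Kurtz (2013) turned this observation into a general limit theorem. We refer to their paper as KK and use the numbering of its 2010 arXiv version.

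Their main result consists of KK Theorems 4.6 and 5.1. On the second time-scale, limits of the slow variables solve stochastic equations whose intensities are integrated against the limiting occupation measure of the fast variables. That measure is composed of stationary distributions of the fast subnetwork. KK Theorem 4.1, on the first time-scale, will appear here as the case with no fast variables.

The proofs in KK are brief because they rest on general theory. Relative compactness in the Skorohod space is left to the reader, and the integrated intensities converge by lemmas from Kurtz (1992). Poisson processes must then be recovered in the limit. The tools KK provides for that step are the convergence theorem of Kabanov, Liptser and Shiryaev (1984) and the time-change theorem of Meyer (1971). The occupation measure is identified through a limit of martingales.

Later treatments use similar machinery. Crudu, Debussche, Muller and Radulescu (2012) prove tightness and uniqueness for a martingale problem, and they average over finitely many fast states. Pfaffelhuber and Popovic (2015) and Enger and Pfaffelhuber (2021) rely on Kurtz (1992).

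The present proof replaces this machinery by three observations.

First, if the Poisson processes are never discarded, they need not be recovered. Up to a negligible error, the slow variables are linear combinations of integrated intensities, which we call *clocks*, and of Poisson processes evaluated at clocks. The hypotheses make the clocks equicontinuous.

Second, only two things can then go wrong. A clock may stall just short of a jump of its Poisson process, or two jumps may merge in the limit. In both cases a clock is very close to a jump point that it has not yet reached. This is unlikely because the exponential density is bounded (Lemma 3.3). That one estimate gives both Skorohod convergence and the limiting equations.

Third, a second moment identity identifies the occupation measure (Lemma 4.1). Applied to a smooth function, it gives the stationarity equation. Applied to a resolvent, it gives invariance under the fast motion.

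The ingredients are not new. Clocks and their exponential residuals underlie the next reaction method of Gibson and Bruck (2000) and Anderson (2007). Riedler (2013) treats jump times as hitting times of random thresholds in a numerical analysis. Erny (2020) carries the Poisson noise to the limit when the intensities themselves converge, which they generally do not here. Closest in spirit are the averaging theorems of Kagan, Strickler and Villemonais (2025) and Kagan (2026), which follow the successive slow jumps. They assume an ergodic theorem for a fast motion that no continuous slow variable influences. The second moment identity is a case of Kac's moment formula (see Fitzsimmons and Pitman, 1999), and we use it in a Krylov–Bogolyubov argument.

As the paragraph before KK Theorem 4.6 and the remark after it explain, that theorem is to be read along subsequences. We prove it in that form, give a criterion for convergence of the whole sequence, and show that some such criterion is needed.

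Section 2 describes the model and its time-scales. Section 3 derives the limiting equations, Section 4 identifies the occupation measure, and Section 5 gives the example on subsequences.

### 1.1 Terminology

Convergence in distribution is written $\Rightarrow$, and paths carry the Skorohod topology. From weak convergence theory we use two theorems on Polish spaces (Ethier and Kurtz, 1986, Theorems 3.2.2 and 3.1.8). By *Prohorov's theorem*, a tight sequence of laws has a weakly convergent subsequence. By *Skorohod's theorem*, weakly convergent laws can be realized by almost surely convergent random variables.

## 2 Equations and time-scales

### 2.1 The scaled system

There are $d$ species and finitely many reactions. Reaction $k$ consumes at most two molecules and changes the species numbers by $\zeta_k\in\mathbb Z^d$. Species $i$ is measured in units of $N^{\alpha_i}$, where $\alpha_i\ge0$. Put
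$$\Lambda_N=\mathrm{diag}(N^{-\alpha_i}),\qquad D^\alpha=\mathrm{diag}(\mathbf 1_{\{\alpha_i=\alpha\}}).$$
The state space $\mathbb E_N=\Lambda_N\mathbb N^d$ lies in the closed set
$$\mathbb E=\{z\in[0,\infty)^d: z_i\in\mathbb N\text{ if }\alpha_i=0\}.$$
For functions $F_N$ on $\mathbb E_N$ and $F$ on $\mathbb E$, write $F_N\rightsquigarrow F$ if the $F_N$ are uniformly bounded and $F_N(z_N)\to F(z)$ whenever $\mathbb E_N\ni z_N\to z$.

Reaction $k$ has intensity $N^{\rho_k}\lambda_k^N(z)$. According to what it consumes, $\lambda_k^N(z)$ is
$$\kappa_k,\qquad \kappa_kz_i,\qquad \kappa_kz_iz_j,\qquad\text{or}\qquad \kappa_kz_i(z_i-N^{-\alpha_i}).$$
Let $\lambda_k=\lim_N\lambda_k^N$, so that $0\le\lambda^N_k\le\lambda_k$ on $\mathbb E_N$. On the time-scale $\gamma$, the state is the Markov chain
$$Z^{N,\gamma}(t)=z^N+\sum_k\Lambda_N\zeta_k\,Y_k\Big(N^{\gamma+\rho_k}\int_0^t\lambda_k^N(Z^{N,\gamma}(s))\,ds\Big),\tag{2.1}$$
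where the $Y_k$ are independent unit Poisson processes and $\mathbb E_N\ni z^N\to z^0$. Almost surely, no two reactions occur at the same time.

### 2.2 The slow variables

For nonzero $\theta\in\mathbb K_1=[0,\infty)^d$, let
$$\alpha_\theta=\max\{\alpha_i:\theta_i>0\},\qquad \gamma_\theta=\alpha_\theta-\max\{\rho_k:\theta\cdot\zeta_k\ne0\},$$
with $\max\emptyset=-\infty$. The first time-scale is $r_1=\min_i\gamma_{e_i}$. Thus
$$r_1+\rho_k\le\alpha_i\quad\text{whenever }\zeta_{ik}\ne0,\tag{2.2}$$
and so $r_1=\min_{\theta\in\mathbb K_1}\gamma_\theta$.

Let $\Gamma_i=\{k:r_1+\rho_k=\alpha_i\}$, and let $Q$ be the projection onto the coordinates with $\Gamma_i\ne\emptyset$. (The proofs are unchanged if $\zeta_{ik}\neq0$ is added to the definition of $\Gamma_i$.) The second time-scale, assumed finite, is
$$r_2=\min_{\theta\in\mathbb K_2}\gamma_\theta,\qquad \mathbb K_2=\{\theta\in\mathbb K_1:\theta\cdot Q\zeta_k=0\text{ for all }k\in\cup_i\Gamma_i\}.$$

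We treat both time-scales at once. Let $(\mathbb K,r)$ be $(\mathbb K_1,r_1)$ or $(\mathbb K_2,r_2)$. Let $\Pi$ be the orthogonal projection onto $\mathbb L=\mathrm{span}\,\mathbb K$, and put $a_k=r+\rho_k$. As in KK Condition 4.5, **we assume throughout that $\Pi$ commutes with $\Lambda_N$.**

**Lemma 2.1.**

(a) $D^\alpha\mathbb K\subset\mathbb K$ for every $\alpha$.

(b) If $\Pi D^\alpha\zeta_k\ne0$, then some $\theta\in\mathbb K$ has $\alpha_\theta=\alpha$ and $|\theta\cdot\zeta_k|=1$. In particular, $\alpha\ge a_k$.

(c) $r_2>r_1$.

**Proof.** (a) For $N>1$, $D^\alpha$ is a polynomial in $\Lambda_N$, so it preserves $\mathbb L$. It therefore preserves $\mathbb K=\mathbb L\cap[0,\infty)^d$.

(b) Some $\theta'\in\mathbb K$ has $\theta'\cdot D^\alpha\zeta_k\ne0$. Take for $\theta$ a positive multiple of $D^\alpha\theta'$. Then $r\le\gamma_\theta\le\alpha-\rho_k$.

(c) Let $\theta\in\mathbb K_2$ and $\theta\cdot\zeta_k\ne0$. Each $i$ with $\theta_i\zeta_{ik}\ne0$ satisfies $r_1+\rho_k\le\alpha_i\le\alpha_\theta$. If $\alpha_\theta=r_1+\rho_k$, then $k\in\Gamma_i$ for all these $i$, which gives the contradiction $\theta\cdot\zeta_k=\theta\cdot Q\zeta_k=0$. Hence $\alpha_\theta-\rho_k>r_1$. $\square$

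## 3 Derivation of the limiting equations

Write $Z^N=Z^{N,r}$, with slow part $U^N=\Pi Z^N$ and fast part $W^N=Z^N-U^N$. Define the occupation measure, the clocks and the exit times by
$$V^N(dy\times ds)=\delta_{W^N(s)}(dy)\,ds,\qquad A_k^N(t)=\int_0^t\lambda_k^N(Z^N(s))\,ds,\qquad \tau_q^N=\inf\{t:|U^N(t)|\ge q\}.$$
A measure $V$ on $\mathbb L^\perp\times[0,\infty)$ with Lebesgue time marginal will be written $v_s(dy)\,ds$. Such measures converge when the probability measures $e^{-s}V$ converge weakly.

We allow $Z^N$ to explode, but only after all the $\tau_q^N$. This is automatic for $r=r_1$, and for $r=r_2$ KK takes the process to be defined for all time. After an explosion, the state is a cemetery at which all functions vanish, and $W^N=0$.

**Condition 3.1.** The following hold for all $t,q>0$ and all nonzero $\theta\in\mathbb K$.

(i) $\lim_{c\to\infty}\limsup_N E[V^N(\{|y|>c\}\times[0,t])]=0$.

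(ii) Let
$$h_{q,\theta}(y)=\sup_{x\in\mathbb L,\,|x|\le q}\ \sum_{k:a_k=\alpha_\theta}|\theta\cdot\zeta_k|\,\lambda_k(x+y).$$
For some $\psi_{q,\theta}\ge0$ with $\psi_{q,\theta}(u)/u\to\infty$ as $u\to\infty$, the integrals $\int_0^{t\wedge\tau^N_q}\psi_{q,\theta}(h_{q,\theta}(W^N(s)))\,ds$ are stochastically bounded.

(iii) If $\theta\cdot\zeta_k\ne0$ and $a_k<\alpha_\theta$, then $N^{a_k-\alpha_\theta}A_k^N(t\wedge\tau_q^N)\to0$ in probability.

For $r=r_1$, the condition always holds, since $W^N=0$ and the $\lambda_k^N(Z^N)$ are bounded before $\tau^N_q$. For $r=r_2$, parts (ii) and (iii) are hypotheses of KK Theorem 4.6. (The proof is the same with $\lambda_k^N$ in the definition of $h_{q,\theta}$.) Part (i) follows from the remaining hypothesis, $V^N\Rightarrow V_1$, by taking expectations of continuous cutoff functions.

The effect of reaction $k$ in the limit will be $\xi_k=\Pi D^{a_k}\zeta_k$. Split $\mathcal R=\{k:\xi_k\ne0\}$ into $\mathcal R_0$, where $a_k=0$, and $\mathcal R_+$, where $a_k>0$. For integers $q\geq1$, put $b_q^N=q\wedge\tau_q^N$.

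**Lemma 3.2.** Assume Condition 3.1. For each $q$, there are stochastically bounded variables $H_q^N$ and constants $\delta_q(c)$, tending to $0$ as $c\to\infty$, such that for large $c$,
$$\int_0^{b_q^N}\big(\lambda_k^N(Z^N(s))-c\big)^+ds\le\delta_q(c)H_q^N,\qquad k\in\mathcal R.\tag{3.1}$$
Moreover,
$$U^N(t)=\Pi z^0+\sum_{k\in\mathcal R_0}\xi_kY_k(A_k^N(t))+\sum_{k\in\mathcal R_+}\xi_kA_k^N(t)+e^N(t),\tag{3.2}$$
where $\varepsilon_q^N=\sup_{t\le b_q^N}|e^N(t)|\to0$ in probability.

**Proof.** For $k\in\mathcal R$, take $\theta^k$ from Lemma 2.1(b) with $\alpha=a_k$. Before $\tau_q^N$, we have $\lambda_k^N(Z^N)\le h_{q,\theta^k}(W^N)$. Let $H_q^N$ be the sum, over these $\theta^k$, of the integrals in (ii) with $t=q$. Then (3.1) holds with $\delta_q(c)=\max_k\sup_{u\ge c}u/\psi_{q,\theta^k}(u)$.

Projecting (2.1) gives
$$U^N(t)=\Pi z^N+\sum_{k,\alpha}\Pi D^\alpha\zeta_k\;N^{-\alpha}Y_k(N^{a_k}A_k^N(t)).$$
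By Lemma 2.1(b), the terms with $\alpha<a_k$ vanish. On $[0,b_q^N]$, a nonzero term with $\alpha>a_k$ is bounded by a constant times
$$N^{a_k-\alpha}A_k^N(b_q^N)\,\sup_{u>0}Y_k(u)/u.$$
The supremum is finite, so this tends to zero by Lemma 2.1(b) and (iii). For $k\in\mathcal R_+$, (3.1) shows that $A_k^N(b_q^N)$ is stochastically bounded. The law of large numbers for $Y_k$ then replaces the term with $\alpha=a_k$ by $\xi_kA_k^N(t)$, uniformly on $[0,b^N_q]$. $\square$

In particular, (3.1) gives the clocks a modulus of continuity:
$$A_k^N(t)-A_k^N(s)\le c(t-s)+\delta_q(c)H_q^N,\qquad s\le t\le b_q^N,\ k\in\mathcal R.\tag{3.3}$$

For $k\in\mathcal R_0$, let $\ell_{k,j}$ be the $j$th jump point of $Y_k$, with $\ell_{k,0}=0$. Let $T^N_{k,j}\le\infty$ be the time of the $j$th occurrence of reaction $k$, which is when $A_k^N$ first reaches $\ell_{k,j}$. If $\sigma^N$ is a constant or one of the times $T^N_{l,i}$, define the gap
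$$G^N_{k,j}(\sigma^N)=\begin{cases}\ell_{k,j}-A_k^N(\sigma^N),&\sigma^N<T^N_{k,j},\\ \infty,&\text{otherwise.}\end{cases}$$

**Lemma 3.3.** $P\{G^N_{k,j}(\sigma^N)\le\delta\}\le\delta$ for all $\delta>0$.

**Proof.** Delete the points $\ell_{k,j},\ell_{k,j+1},\dots$ from $Y_k$ and solve (2.1) again. Let $\hat A$ be the value of $A^N_k(\sigma^N)$ for the new solution. The two solutions agree before $T^N_{k,j}$, so the event in question implies $\ell_{k,j}\in[\hat A,\hat A+\delta]$. But $\ell_{k,j}-\ell_{k,j-1}$ is independent of $(\hat A,\ell_{k,j-1})$, and its density is at most $1$. $\square$

**Theorem 3.4.** Assume Condition 3.1. Every subsequence has a further subsequence along which the following hold. Here $V$ is a random measure, $Y=(Y_k)_{k\in\mathcal R_0}$ consists of independent unit Poisson processes, and $U$ is an $\mathbb L$-valued process on a random interval $[0,\tau_\infty)$ with $\tau_\infty>0$.

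(a) For $t<\tau_\infty$,
$$U(t)=\Pi z^0+\sum_{k\in\mathcal R_0}\xi_kY_k(A_k(t))+\sum_{k\in\mathcal R_+}\xi_kA_k(t),\tag{3.4}$$
$$A_k(t)=\int_{\mathbb L^\perp\times[0,t]}\lambda_k(U(s)+y)\,V(dy\times ds)<\infty,\qquad k\in\mathcal R.\tag{3.5}$$

(b) The times $\tau_q=\inf\{t<\tau_\infty:|U(t)|\ge q\}$, with $\inf\emptyset=\infty$, increase to $\tau_\infty$. For all but countably many $q>0$,
$$\big(U^N(\cdot\wedge\tau_q^N),\tau^N_q,V^N,Y\big)\Rightarrow\big(U(\cdot\wedge\tau_q),\tau_q,V,Y\big).$$

(c) Two such limits with the same $(V,Y)$ coincide. Hence the whole sequence converges whenever $(V^N,Y)$ converges in distribution.

**Remark 3.5.** For $r=r_1$, the measure $V^N=\delta_0(dy)\,ds$ does not depend on $N$. So the whole sequence $Z^{N,r_1}$ converges to the solution $Z^{r_1}$ of (3.4)–(3.5). This is KK Theorem 4.1.

For $r=r_2$ and $\theta\in\mathbb K_2$, take the inner product of (3.4) with $D^{\alpha_\theta}\theta\in\mathbb L$. Since
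$$D^{\alpha_\theta}\theta\cdot\xi_k=\mathbf 1_{\{a_k=\alpha_\theta\}}\,\theta\cdot D^{\alpha_\theta}\zeta_k,$$
we obtain the two equations of KK Theorem 4.6. Its last assertion follows from
$$N^{-\alpha_\theta}\theta\cdot\Lambda_N^{-1}Z^N=\sum_{\alpha\le\alpha_\theta}N^{\alpha-\alpha_\theta}D^\alpha\theta\cdot U^N\Rightarrow\theta\cdot D^{\alpha_\theta}U.$$

**Proof.** *Step 1: The subsequence.* Consider the countable list
$$V^N,\quad b_q^N,\quad H_q^N,\quad \varepsilon_q^N,\quad A_k^N(t),\quad \ell_{k,j},\quad T^N_{k,j},\quad G^N_{k,j}(\sigma^N).$$
Here $q$ is an integer, $t$ is rational, and $\sigma^N$ is a rational constant or some $T^N_{l,i}$. The scalars lie in the compact space $[0,\infty]$. By (i), the mean measures of $e^{-s}V^N$ are tight, so the $V^N$ are tight by Markov's inequality.

By the theorems of Prohorov and Skorohod, we may assume that the list converges almost surely along a subsequence. Attach to the $N$th list a copy of the $N$th model, drawn from its conditional law given the list. The Poisson processes and their points now carry a superscript $N$, and limits are denoted by dropping it.

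The limiting $\ell_{k,j}$ are the points of independent unit Poisson processes $Y_k$. By Lemmas 3.2 and 3.3, almost surely every $H_q$ is finite, every $\varepsilon_q$ is zero, and every limiting gap is positive. Fix such an outcome and put $\tau_\infty=\sup_qb_q$. Steps 2–4 concern this one outcome.

*Step 2: The paths converge.* If $t<\tau_\infty$, then $t<b_q^N$ for some $q$ and all large $N$. Hence $e^N\to0$ uniformly on $[0,t]$. For $k\in\mathcal R$, the clocks converge at rational times and satisfy (3.3), so they converge uniformly on $[0,t]$ to continuous functions $A_k$. Define $U$ by (3.4).

Let $k\in\mathcal R_0$. Passing to the limit in $A_k^N(T^N_{k,j})=\ell^N_{k,j}$ gives
$$A_k(T_{k,j})=\ell_{k,j}\quad\text{if }T_{k,j}<\tau_\infty.\tag{3.6}$$
Since the limiting gaps are positive, each $\sigma^N$ in the list satisfies
$$A_k(\sigma)<\ell_{k,j}\quad\text{if }\sigma<\tau_\infty\text{ and }\sigma^N<T^N_{k,j}\text{ infinitely often.}\tag{3.7}$$

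By (3.6), and (3.7) for rational $\sigma$, we have $T_{k,j}\le t$ if and only if $\ell_{k,j}\le A_k(t)$. So the $T_{k,j}<\tau_\infty$ are exactly the jump times of $Y_k\circ A_k$. They are positive, and finitely many lie in $[0,t]$.

They are also distinct. Suppose $T_{l,i}=T_{k,j}<\tau_\infty$ for two different pairs of indices. After exchanging the pairs if necessary, $T^N_{l,i}<T^N_{k,j}$ infinitely often. Then (3.7) contradicts (3.6).

Now let $t<\tau_\infty$ be none of these times. For large $N$, there is a piecewise linear increasing bijection $\phi_N$ of $[0,t]$, with knots at the $T_{k,j}<t$, that sends each $T_{k,j}$ to $T^N_{k,j}$. This time change makes the jump terms of (3.2) and (3.4) identical. Therefore
$$\phi_N\to\mathrm{id}\quad\text{and}\quad U^N\circ\phi_N\to U\qquad\text{uniformly on }[0,t].\tag{3.8}$$

*Step 3: The clocks are identified.* Let $0<t<\tau_\infty$. The restrictions of $V^N/t$ to the times $[0,t]$ are weakly convergent probability measures. Realize them by auxiliary random points $(y_N,s_N)\to(y,s)$. Since $s$ is uniformly distributed, it is almost surely a continuity point of $U$. By (3.8),
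$$Z^N(s_N)=U^N(s_N)+y_N\to U(s)+y.$$
Thus $U(s)+y\in\mathbb E$ for $V$-almost all $(y,s)$ with $s<\tau_\infty$. Bounded convergence also gives
$$\int_0^tF_N(Z^N(s))\,ds\to\int_{\mathbb L^\perp\times[0,t]}F(U(s)+y)\,V(dy\times ds)\quad\text{whenever }F_N\rightsquigarrow F.\tag{3.9}$$
Take $F_N=\lambda_k^N\wedge c$ and let $c\to\infty$, using (3.1) on the left and monotone convergence on the right. This proves (3.5).

*Step 4: The lifetime.* We claim that $b_q<\tau_\infty$ for every $q$. Otherwise $b_p=b_q<p$ for all $p>q$. For large $N$, we then have $b_p^N=\tau_p^N$, so $|U^N(b_p^N)|\ge p$. On the other hand, (3.3) gives $A_k^N(b_p^N)-A_k^N(b_q^N)\to0$. Since $Y_k^N(u)$ is bounded in $N$ for each $u$, (3.2) bounds $\limsup_N|U^N(b_p^N)|$ independently of $p$. This contradiction proves the claim, and in particular $\tau_\infty>0$.

If $\tau_\infty<\infty$, then $\tau_q^N\to b_q<\tau_\infty$ for every integer $q>\tau_\infty$, so $U$ is unbounded by (3.8). As $U$ is bounded on compact subintervals, $\tau_q\uparrow\tau_\infty$ in all cases. Part (b) now follows from (3.8) and the continuity of stopping (Lemma A.1).

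*Step 5: Uniqueness.* This step is needed only for (c). Choose $\theta^*\in\mathbb K$ with maximal support and with nonzero entries at least $2$. Every $x\in\mathbb L$ vanishes off this support. Inspecting the four forms of $\lambda_k$ gives
$$|\lambda_k(z+x)-\lambda_k(z)|\le\sqrt d\,|x|\,\lambda_k(z+\theta^*)+\kappa_k|x|^2,\qquad z\in\mathbb E,\ x\in\mathbb L.\tag{3.10}$$
For $k\in\mathcal R$ and $p\ge q+|\theta^*|$, we have $0\le\lambda_k^N(Z^N+\theta^*)\le h_{p,\theta^k}(W^N)$ before $\tau_q^N$. Since $H_p<\infty$, (3.9) applied to truncations shows that $\int\lambda_k(U(s)+y+\theta^*)\,v_s(dy)$ is locally integrable on $[0,\tau_\infty)$.

Let two limits share $(V,Y)$ and agree on $[0,t_0)$, where $t_0$ precedes both lifetimes. Their clocks agree at $t_0$. By right continuity of the $Y_k$, their jump terms are equal and constant on some interval $[t_0,t_0+\epsilon]$. By (3.10) and Gronwall's inequality, the limits agree on that interval. They therefore agree up to the smaller lifetime, and the lifetimes are equal by (b).

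Finally, two limits for which $(V,Y)$ has the same law can be coupled so that they share $(V,Y)$. They then have the same law, which proves (c). $\square$

## 4 Averaging

Now take $r=r_2$. The chain $Z^{N,r_1}$ has a semigroup $\mathcal P^N_u$ with generator
$$\mathbb C_Nf(z)=\sum_kN^{r_1+\rho_k}\lambda_k^N(z)\big(f(z+\Lambda_N\zeta_k)-f(z)\big).$$
By (2.2), $N^{r_1+\rho_k}\Lambda_N\zeta_k\to\eta_k:=D^{r_1+\rho_k}\zeta_k$. Hence $\mathbb C_Nf\rightsquigarrow\mathbb Cf$ for $f\in C_c^2(\mathbb R^d)$, where
$$\mathbb Cf(z)=\sum_{k:r_1+\rho_k=0}\lambda_k(z)\big(f(z+\eta_k)-f(z)\big)+\sum_{k:r_1+\rho_k>0}\lambda_k(z)\,\eta_k\cdot\nabla f(z).$$

Lemma 2.1(b) and (c) give $\Pi\eta_k=0$. So, for each value $x\in\Pi\mathbb E$ of the slow variables, $\mathbb C$ induces an operator $\mathbb C^x$ on
$$\mathbb E^x=\{y\in\mathbb L^\perp:x+y\in\mathbb E\}.$$
Call a probability measure $\pi$ on $\mathbb E^x$ *stationary* for $\mathbb C^x$ if
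$$\int\mathbb Cf(x+y)\,\pi(dy)=0\quad\text{for all }f\in C^2_c(\mathbb R^d).$$
This is the equation solved in the examples of KK. If $Z^{r_1}$ does not explode from any initial state, let $\mathcal P_uf(z)=E_z[f(Z^{r_1}(u))]$. In that case, call $\pi$ *invariant* if $\int\mathcal P_uf(x+y)\,\pi(dy)$ is constant in $u$ for every such $f$.

One usually passes from stationarity to invariance by Echeverría's theorem (Ethier and Kurtz, 1986, Theorem 4.9.17). The next lemma gives both properties directly. Let $(U,V,\tau_\infty)$ be a limit as constructed in Theorem 3.4, and write
$$\mu_s(F)=\int F(U(s)+y)\,v_s(dy).$$

**Lemma 4.1.** Suppose that $F_N\rightsquigarrow F$ and that uniformly bounded functions $g_N$ satisfy
$$\mathcal P_u^Ng_N-g_N=\int_0^u\mathcal P_w^NF_N\,dw,\qquad u\ge0.\tag{4.1}$$
Then, almost surely, $\mu_s(F)=0$ for almost every $s<\tau_\infty$.

**Proof.** Let $\epsilon=N^{r_1-r_2}$, which tends to $0$. The semigroup of $Z^N$ is $\mathcal P^N_{t/\epsilon}$. By the Markov property and (4.1),
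$$\begin{aligned}E\Big[\Big(\int_0^tF_N(Z^N(s))\,ds\Big)^2\Big]&=2\int_0^tE\Big[F_N(Z^N(s))\int_s^tF_N(Z^N(u))\,du\Big]ds\\&=2\epsilon\int_0^tE\Big[F_N(Z^N(s))\,\big(\mathcal P^N_{(t-s)/\epsilon}g_N-g_N\big)(Z^N(s))\Big]ds\\&\le4\epsilon t\,\|F_N\|_\infty\|g_N\|_\infty\to0.\end{aligned}$$
Comparison with (3.9) shows that, almost surely, $\int_0^t\mu_s(F)\,ds=0$ for all rational $t<\tau_\infty$, and hence for all $t<\tau_\infty$. Differentiate in $t$. $\square$

**Theorem 4.2.** Assume Condition 3.1. Almost surely, $v_s$ is stationary for $\mathbb C^{U(s)}$ for almost every $s<\tau_\infty$. In particular,
$$\int_{\mathbb L^\perp\times[0,t]}\mathbb Cf(U(s)+y)\,V(dy\times ds)=0,\qquad t<\tau_\infty,\ f\in C_c^2(\mathbb R^d).$$
If $Z^{r_1}$ does not explode, then $v_s$ is also invariant for almost every $s<\tau_\infty$.

Suppose that, for each $x\in\Pi\mathbb E$, $\pi_x$ is the only stationary distribution for $\mathbb C^x$ or, in the nonexplosive case, the only invariant one. Then $V(dy\times ds)=\pi_{U(s)}(dy)\,ds$ on $[0,\tau_\infty)$. With $\bar\lambda_k(x)=\int\lambda_k(x+y)\,\pi_x(dy)$, we have
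$$U(t)=\Pi z^0+\sum_{k\in\mathcal R_0}\xi_kY_k\Big(\int_0^t\bar\lambda_k(U(s))\,ds\Big)+\sum_{k\in\mathcal R_+}\xi_k\int_0^t\bar\lambda_k(U(s))\,ds,\qquad t<\tau_\infty.\tag{4.2}$$

**Remark 4.3.** Taking inner products as in Remark 3.5 gives KK Theorem 5.1. If (4.2) has a unique solution given $Y$, for example if the $\bar\lambda_k$ are locally Lipschitz, then the whole sequence converges to it.

**Proof.** By Step 3 above, $v_s$ is carried by $\mathbb E^{U(s)}$ for almost every $s<\tau_\infty$. Choose a countable set of functions in $C_c^2$ that approximates every member of $C_c^2$ in the $C^1$ norm, with supports in a common compact set. It suffices to treat $f$ in this set.

For $g_N=f$ and $F_N=\mathbb C_Nf$, (4.1) is Dynkin's formula. (If the chain can explode, stop it on leaving a large ball and let the radius grow.) Lemma 4.1 gives $\mu_s(\mathbb Cf)=0$, which is stationarity.

For invariance, let $p>0$ be rational and take
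$$g_N=\int_0^\infty e^{-pu}\mathcal P_u^Nf\,du,\qquad F_N=pg_N-f.$$
These satisfy (4.1) by the semigroup property. Theorem 3.4 for $r=r_1$ applies to every convergent sequence of initial states, and its lifetime is now infinite. Hence $g_N\rightsquigarrow\int_0^\infty e^{-pu}\mathcal P_uf\,du$, and Lemma 4.1 gives
$$\int_0^\infty pe^{-pu}\mu_s(\mathcal P_uf)\,du=\mu_s(f).$$
Uniqueness of Laplace transforms and right continuity in $u$ yield $\mu_s(\mathcal P_uf)=\mu_s(f)$ for all $u$.

Under either uniqueness assumption, $v_s=\pi_{U(s)}$ for almost every $s<\tau_\infty$. Substituting in (3.5) gives (4.2). $\square$

## 5 An example with two limits

Convergence of $V^N$ alone does not force the whole sequence to converge in Theorem 3.4(b). Consider the following network, with intensities written in terms of the species numbers.

| Reaction | Intensity | $\rho_k$ |
|---|---|---|
| $S_1+S_2\to\emptyset$ | $Nx_1x_2$ | 3 |
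| $S_1+S_3\to S_1+S_3+S_5$ | $Nx_1x_3$ | 2 |
| $S_2+S_4\to S_2+S_4+S_5$ | $Nx_2x_4$ | 2 |
| $S_5\to S_6$ | $Nx_5$ | 1 |
| $S_3\to\emptyset$ | $x_3$ | 0 |
| $S_4\to\emptyset$ | $x_4$ | 0 |

Take $\alpha=(1,1,0,0,0,1)$ and $X(0)=(N,N+(-1)^N,1,1,1,N)$. Then $r_1=-2$ and $r_2=0$. Omitting zero coordinates,
$$U^N=(X_3,X_4,X_6/N),\qquad W^N=(X_1/N,X_2/N,X_5).$$

The first reaction ceases at a time $T$ with $E[T]\le\sum_{n\geq1}(Nn(n+1))^{-1}=1/N$. It leaves one molecule of $S_1$ if $N$ is odd, and one of $S_2$ if $N$ is even. The expected number of molecules of $S_5$ made before $T$ is at most
$$\sum_{n\le N}\frac{2n+1}{n(n+1)}=O(\log N).$$
Each lives for a mean time $1/N$. If $X_5'$ counts the survivors among these and the initial molecule, then $\int_0^\infty X_5'(s)^2ds=O(N^{-1}\log^2N)$ in probability.

The remaining molecules of $S_5$ form an infinite-server queue started at time $T$. It has service rate $N$ and arrival rate $NX_m(s)$, where $m=3$ for odd $N$ and $m=4$ for even $N$. Given $T$ and $X_m$, its length at any time is Poisson with mean at most $1$. Condition 3.1 therefore holds, with $\psi_{q,\theta}(u)=u^2$.

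By the ergodic theorem for this queue, the limiting $v_s$ has $y_1=y_2=0$, and $y_5$ is Poisson with mean $X_m(s)$. Since $X_3$ and $X_4$ have the same law, $V^N$ converges in distribution along the whole sequence. However, by (3.4), the limit of $U^N(t)$ is
$$\Big(X_3(t),\ X_4(t),\ 1+\int_0^tX_m(s)\,ds\Big).$$
As $X_3$ and $X_4$ are independent, the odd and even subsequences have different limit laws.

## A Appendix

### A.1 Continuity of stopping

The following fact is standard (compare Jacod and Shiryaev, 2003, Section VI.2), and we include its proof for completeness. Write $\tau_q(x)=\inf\{t:|x(t)|\ge q\}$.

**Lemma A.1.** Let $x$ be cadlag on $[0,\tau)$, and unbounded if $\tau<\infty$. Suppose that $x_N\to x$ in the sense of (3.8) for a sequence of times $t\uparrow\tau$. Assume that $p\mapsto\tau_p(x)\in[0,\infty]$ is continuous at $q$, and that $|x(s-)|\ne q$ at every jump time $s$. Then $\tau_q(x_N)\to\tau_q(x)$, and the paths stopped at these times converge in the Skorohod topology.

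**Proof.** Put $\sigma=\tau_q(x)$. The assumption on left limits gives $\sup_{[0,s]}|x|<q$ for every $s<\sigma$. Thus $\liminf\tau_q(x_N)\ge\sigma$, which settles the case $\sigma=\infty$.

Otherwise, choose $t>\sigma$ and apply the time changes, so that $x_N\to x$ uniformly on $[0,t]$. For small $\epsilon>0$ and large $N$, we have $\tau_q(x_N)\le\tau_{q+\epsilon}(x)$. Hence $\tau_q(x_N)\to\sigma$. If $x$ jumps at $\sigma$, then $\sup_{[0,\sigma)}|x|<q$, so $\tau_q(x_N)\ge\sigma$ for large $N$. Whether or not it jumps, the oscillation of $x$ between $\sigma$ and $\tau_q(x_N)$ tends to zero. The stopped, time-changed paths therefore converge uniformly. $\square$

For $x=U$, only countably many $q$ violate these assumptions with positive probability. Indeed, the monotone function $p\mapsto E[e^{-\tau_p}]$ has countably many discontinuities, and each of the countably many variables $|U(T_{k,j}-)|$ has countably many atoms.
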